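\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{opprob}[definition]{Open Problems}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{The tensor rank of the Kronecker product of $n$ $N$-qubit W states
is at least of order $N\sqrt n\,2^n$ for large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


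\begin{abstract}
We show that the tensor rank of the Kronecker product of $n$ copies of the
$N$-qubit W state is at least $(\frac12-o(1))\sqrt n\,2^nN$, once $N$ is large
in terms of $n$. The previous lower bounds were of order $2^nN$, and the known
upper bound is of order $n2^nN$. The proof extracts a reduced algebraic curve
from a sequence of rank decompositions, and then bounds the degree of this
curve from below. No symmetry of the decompositions is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $\bH_1,\ldots,\bH_N$ be finite dimensional complex Hilbert spaces, and
write $[N]=\{1,\ldots,N\}$. An $N$-partite state is a nonzero tensor
$\cX\in\otimes_{p=1}^N\bH_p$. Its rank is the least number of product vectors
whose sum is $\cX$. We study the $N$-qubit W state
\[
\cW_N=\ket{10\cdots0}+\ket{01\cdots0}+\cdots+\ket{00\cdots1},
\]
which has rank $N$ and is a limit of states of rank two.

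There are two standard ways to hold $n$ copies of $\cX$. In the tensor product
$\otimes^n\cX$ each copy belongs to its own group of $N$ parties. In the
Kronecker product $\otimes_K^n\cX$ all copies belong to the same $N$ parties,
and party $p$ holds the space $\otimes^n\bH_p$. Merging parties cannot raise
the rank, so
\begin{equation}\label{eq:merge}
\rank\otimes_K^n\cX\le\rank\otimes^n\cX\le(\rank\cX)^n.
\end{equation}
Hence a lower bound for the Kronecker product holds for the tensor product, and
for every grouping of the parties between the two.

Chen and Friedland \cite{cf} proved that $\rank\cW_3\otimes\cW_3=8$. They
started from the equality $\rank\cW_3\otimes_K\cW_3=7$ of \cite{ycgd} and the
upper bound of \cite{cjz}. For more copies their lower bounds are those of the
Kronecker product, and they ask for extensions to more copies and to $\cW_N$.
The upper bounds were later improved in \cite{bbcg,gal,ccs}. The best one, due
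to Canino, Casarotti and Santarsiero \cite[Theorem 1.1]{ccs}, gives
\begin{equation}\label{eq:upper}
\rank\otimes^n\cW_N\le 2^{n-1}(nN-2n+2),\qquad n\ge2,\ N\ge3.
\end{equation}
In the other direction, Chen, Chitambar, Duan, Ji and Winter \cite{ccdjw}
showed that
\[
\rank\otimes_K^n\cW_N\ge(N-1)2^n-N+2,
\]
with equality for $n\le2$. Zuiddam \cite{zui} used a theorem of Bl\"aser
\cite{bla} to raise this to $N2^n-o(2^n)$, for fixed $N$ and $n\to\infty$. To
our knowledge this is the best published lower bound for the Kronecker product.
Both bounds gain $2^n-1$ from each additional party. This is what the
substitution method gives, since a party holds a space of dimension $2^n$.

In this paper we show that the cost of a party is larger by a factor that
tends to infinity with $n$. Let
\[
\sigma_n=\liminf_{N\to\infty}\frac{\rank\otimes_K^n\cW_N}{N}.
\]
The results above give $2^n-1\le\sigma_n\le n2^{n-1}$. We prove that
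\begin{equation}\label{eq:intro}
\sigma_n\ge\Big(\frac{\sqrt n}{2}-O(\sqrt{\log n})\Big)2^n .
\end{equation}
The explicit form of \eqref{eq:intro} exceeds $2^n-1$ for every $n\ge25$.
The result concerns many parties. It gives nothing new for $N=3$, and the proof
does not say how large $N$ has to be.

The rest of the paper has the following plan. Section \ref{sec:prelim} fixes
the notation and collects the known results that we use. In Section
\ref{sec:curve} we show that decompositions of length less than $gN$ lead to a
reduced curve of degree at most $g$ (Proposition \ref{pp:curve}). Curves were
used to construct decompositions in \cite{cc,bbcg,ccs}, and this step goes in
the opposite direction. It is in the spirit of the theorems that deduce the
existence of a curve from slow growth of a Hilbert function \cite{bgm}, or of a
product of subspaces \cite{bcz}. In Section \ref{sec:deg} we bound the degree of
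the curve (Proposition \ref{pp:deg}). This step adapts Castelnuovo's bound on
the genus \cite[Chapter III]{acgh} to reducible curves. The use of matroid
partitions to control Hilbert functions of points is taken from Nagel and Trok
\cite{nt}. Section \ref{sec:main} contains our main result, Theorem
\ref{thm:main}. Section \ref{sec:open} gives some open problems.

\section{Preliminary results}
\label{sec:prelim}

Fix $n\ge4$. Let $\F$ be an algebraically closed field of characteristic zero.
All algebras are commutative with unit. For subspaces $U,V$ of an algebra, $UV$
is the span of the products $uv$. Set
\[
A=\F[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2),\qquad \fm=(x_1,\ldots,x_n),\qquad
A'=A/\fm^{n-2}.
\]
The monomials $x_I=\prod_{i\in I}x_i$, $I\subseteq[n]$, are a basis of $A$. The
units of $A$ are the elements outside $\fm$, and the annihilator of $\fm^3$ is
$\fm^{n-2}$. Let $\lambda(a)$ be the coefficient of $x_{[n]}$ in $a$. The
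bilinear form $\lambda(ab)$ is nondegenerate.

Take $\F=\C$. The number $\lambda(x_{I_1}\cdots x_{I_N})$ is $1$ if
$I_1,\ldots,I_N$ partition $[n]$, and $0$ otherwise. So the $N$-linear form
$\lambda(a_1\cdots a_N)$ is the tensor $\otimes_K^n\cW_N$, as in \cite{zui}.
Denote its rank by $r_N$. For each unit $u$ the form $\lambda(ua_1\cdots a_N)$
also has rank $r_N$.

Given subspaces $V_p$ that contain $1$ and a finite set $S$ of parties, we write
$V_S=\prod_{p\in S}V_p$. Note that $V_S\subseteq V_{S'}$ if $S\subseteq S'$. The
first lemma is a form of the substitution method. In it $\C^r$ is an algebra
under the coordinatewise product.

\begin{lemma}\label{le:subst}
Let $N\ge3$ and $r=r_N$. There are linear maps $f_p:A\to\C^r$ with $f_p(1)=1$,
and a linear map $\pi:\C^r\to A$, with the following properties. Let
$V_p=f_p(A)$, and let $S\subseteq[N-1]$ with $|S|\le N-2$.
\begin{enumerate}
\item[(i)] $\pi(\prod_{p\in S}f_p(a_p))=\prod_{p\in S}a_p$ for all $a_p\in A$.
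\item[(ii)] If $w\in V_S$ and $\pi(w)$ is a unit, then $w$ has at most
$r_N-r_{N-|S|}$ zero coordinates.
\item[(iii)] $\dim V_S\le r_N-r_{N-|S|}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda(a_1\cdots a_N)=\sum_{j=1}^r\prod_{p=1}^Nf_{p,j}(a_p)$ with
nonzero linear forms $f_{p,j}$. Choose units $u_p$ with $f_{p,j}(u_p)\ne0$ for
all $j$. Replace $f_{p,j}(a)$ by $f_{p,j}(u_pa)/f_{p,j}(u_p)$. With
$u=u_1\cdots u_N$ and suitable scalars $c_j$ we get
\[
\lambda(ua_1\cdots a_N)=\sum_{j=1}^rc_j\prod_{p=1}^Nf_{p,j}(a_p),
\qquad f_{p,j}(1)=1.
\]
Let $f_p=(f_{p,1},\ldots,f_{p,r})$. Define $\pi(w)$ by requiring
$\lambda(u\pi(w)a)=\sum_jc_jw_jf_{N,j}(a)$ for all $a\in A$. Setting $a_p=1$
for $p\in[N-1]\setminus S$ gives (i). By linearity, each $w\in V_S$ satisfies
\[
\lambda\Big(u\pi(w)\prod_{p\notin S}a_p\Big)
=\sum_{j=1}^rc_jw_j\prod_{p\notin S}f_{p,j}(a_p).
\]
If $\pi(w)$ is a unit, the left side has rank $r_{N-|S|}$. This proves (ii).
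The space $H=\{w\in V_S:\pi(w)\in\fm\}$ has codimension one in $V_S$, and it
projects bijectively onto some set of $\dim H$ coordinates. An element of $1+H$
vanishes on this set, so (iii) follows from (ii).
\end{proof}

Let $y$ be an element of an $\F$-algebra such that every nonzero polynomial in
$y$ is invertible. The algebra then contains the field $\F(y)$. For a finite
dimensional $\F$-subspace $U$ put $\rho_y(U)=\dim_{\F(y)}\F(y)U$.

\begin{lemma}\label{le:growth}
If $U'\supseteq U+yU$, then $\dim U'-\dim U\ge\rho_y(U')$.
\end{lemma}

\begin{proof}
The multiplication map $U'\otimes_\F\F(y)\to\F(y)U'$ is onto. Its kernel
contains $yu\otimes1-u\otimes y$ for each $u$ in a basis of $U$. These elements
are independent over $\F(y)$. To see this, clear denominators in a relation and
take the highest power of $y$ in the second factor.
\end{proof}

We call a finite product $K=K_1\times\cdots\times K_c$ of function fields in one
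variable over $\F$ a \emph{function algebra}. Its places are the places of its
factors. We recall the following facts, see \cite[Chapter 1]{sti}. An element
without poles is constant in each factor. If $y$ is nonconstant in each factor,
then $\dim_{\F(y)}K$ is the degree of the pole divisor of $y$. For an effective
divisor $\Delta$, the space $\mathcal L(\Delta)$ of elements with poles bounded
by $\Delta$ satisfies
\begin{equation}\label{eq:RR}
\dim\mathcal L(\Delta)\le\deg\Delta+c.
\end{equation}
The pole divisor of a finite dimensional subspace $V$ is the least effective
$\Delta$ with $V\subseteq\mathcal L(\Delta)$. It is also the pole divisor of a
generic element of $V$.

We need two combinatorial results. The first is Edmonds' theorem \cite{edm}:
a finite set $\Gamma$ of vectors is a union of $\kappa$ linearly independent
sets if and only if $|\Gamma_1|\le\kappa\rank\Gamma_1$ for all
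$\Gamma_1\subseteq\Gamma$. The second \cite{got} is that the inclusion matrix
of the $i$-subsets in the $(i+1)$-subsets of $[n]$ has full rank in
characteristic zero. This is the matrix of multiplication by
$\ell=x_1+\cdots+x_n$ in degree $i$. Summing over $i$, the kernel of $\ell$ on
$A$ has dimension $\binom n{\lfloor n/2\rfloor}$. Hence
\begin{equation}\label{eq:beta}
\dim\ell^3\fm^{2t}\ge\beta(n,t):=\sum_{i=2t}^n\binom ni
-3\binom n{\lfloor n/2\rfloor}.
\end{equation}

\begin{definition}\label{df:curve}
A \emph{curve through $A'$ of degree at most $g$} consists of a reduced
$\F$-algebra $R$, a finite dimensional subspace $V\ni1$ that generates $R$, and
an algebra homomorphism $\pi:R\to A'$, such that $\pi(V)=A'$ and
$\dim V^k\le gk+O(1)$ as $k\to\infty$.
\end{definition}

\section{From rank decompositions to curves}
\label{sec:curve}

In this section $g>\sigma_n$ is a real number and $\gamma=\lfloor g\rfloor$. The
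spaces $V_p$ of Lemma \ref{le:subst} may differ from party to party, and $\pi$
respects only products of elements from distinct parties. Our aim is to find one
party for which $\pi$ respects all products. We first pass to infinitely many
parties.

\begin{lemma}\label{le:limit}
There are an algebraically closed field $\F$ of characteristic zero, a set $X$,
linear maps $f_p:A\to\F^X$ with $f_p(1)=1$ for $p=1,2,\ldots$, and a linear map
$\pi:\bigcup_SV_S\to A$, where $V_p=f_p(A)$, with the following properties.
\begin{enumerate}
\item[(i)] $\pi(\prod_{p\in S}f_p(a_p))=\prod_{p\in S}a_p$ for each finite $S$.
\item[(ii)] If $w\in V_p$ and $\pi(w)$ is a unit, then $w$ has at most $g$ zeros
in $X$.
\item[(iii)] $\dim V_S\le g|S|+1$ for each finite $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $r_N-gN$ is unbounded below. So for infinitely many $N$ its value
at $N$ is at most all earlier values. For these $N$ we have
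$r_N-r_{N-s}\le gs$ whenever $s\le N-2$. Take the ultraproduct of the data of
Lemma \ref{le:subst} along a nonprincipal ultrafilter on this set of integers.
Thus $\F$ is an ultrapower of $\C$, and $X$ is the ultraproduct of the sets
$[r_N]$. The ultraproduct of the algebras $\C^{r_N}$ is a subalgebra of $\F^X$.
For fixed $S$ or $p$, each of (i)--(iii) is a first order statement that holds
for all large $N$ in our set. By \L o\'s's theorem \cite[Section 4.1]{ck} it
holds in the ultraproduct.
\end{proof}

We shall repeatedly keep an infinite set of parties and renumber it. The next
lemma removes the parts of $X$ on which too few parties vary. Its price is the
passage from $A$ to $A'$.

\begin{lemma}\label{le:fields}
There are a finite product $L$ of extension fields of $\F$, subspaces
$V_1,V_2,\ldots$ of $L$ containing $1$, and a linear map
$\pi:\bigcup_SV_S\to A'$ with the following properties.
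\begin{enumerate}
\item[(i)] $\pi(1)=1$, $\pi(V_p)=A'$, and $\pi(vw)=\pi(v)\pi(w)$ whenever
$v\in V_S$, $w\in V_{S'}$ and $S\cap S'=\emptyset$.
\item[(ii)] Each $V_p$ is nonconstant in each factor of $L$.
\item[(iii)] $\dim V_S\le g|S|+1$ for each finite $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from Lemma \ref{le:limit} and put $V_p^+=f_p(\fm)$. The proof has three
steps.

\emph{Step 1. If $w\in V_S$ has finite support, then $\pi(w)\fm=0$.}
Choose an infinite set $Q$ of parties outside $S$ such that all $V_p^+$,
$p\in Q$, vanish at the same points of the support of $w$. For each other point
of the support, take an element of $1+V_p^+$ that vanishes there, using a new
party $p\in Q$ each time. Let $w'$ be the product of these elements, and let
$p_0\in Q$ be an unused party. Then $ww'f_{p_0}(a)=0$ for all $a\in\fm$. Hence
$\pi(w)\pi(w')a=0$, and $\pi(w')$ is a unit.

Let $\cP$ be the set of prime ideals of $\F^X$ that contain all finitely
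supported functions. The quotient of $\F^X$ by these functions is reduced, so
they form the intersection of the ideals in $\cP$. Call $p$ \emph{active} at
$\fp\in\cP$ if $V_p^+\not\subseteq\fp$. Suppose $y\in V_p^+\setminus\fp$. For
each nonzero $a\in\F$ the function $y-a$ has finitely many zeros, so
$y-a\notin\fp$. Thus $y$ is transcendental over $\F$ modulo $\fp$, and it cannot
preserve a nonzero finite dimensional subspace of $\F^X/\fp$. It follows that
\begin{equation}\label{eq:CD}
\dim(V_S\bmod\fp)\ge|S|+1\quad\text{if all $p\in S$ are active at $\fp$.}
\end{equation}

\emph{Step 2. Let $w\in V_S$, and let $Q$ be an infinite set of parties outside
$S$. Suppose that each $\fp\in\cP$ with $w\notin\fp$ has only finitely many
active parties in $Q$. Then $\pi(w)\in\fm^{n-2}$.}
By Step 1 it suffices to find $p<p'$ in $Q$ such that all elements of
$wV_p^+V_{p'}^+$ have finite support, since then $\pi(w)\fm^3=0$. Assume there is
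no such pair. Then for all $p<p'$ in $Q$ there is $\fp_{p,p'}\in\cP$ that does
not contain $w$ and at which $p$ and $p'$ are active. Fix a nonprincipal
ultrafilter $\cU$ on $Q$. Let $\fp_p$ be the set of functions that lie in
$\fp_{p,p'}$ for $\cU$-almost all $p'$. Let $\fp_\infty$ be the set of functions
that lie in $\fp_p$ for $\cU$-almost all $p$. These ideals belong to $\cP$ and do
not contain $w$. A party is active at $\fp_p$ exactly when it is active at
almost all $\fp_{p,p'}$, and likewise for $\fp_\infty$. In particular, $p$ is
active at $\fp_p$.

Choose $p_1<p_2<\cdots$ in $Q$ one at a time, subject to two conditions.
\begin{itemize}
\item The party $p_j$ is inactive at $\fp_\infty$, and at $\fp_{p_i}$ and
$\fp_{p_i,p_{i'}}$ for all $i,i'<j$ for which these are defined.
\item Among $p_1,\ldots,p_{j-1}$, the ideals $\fp_{p_j}$ and $\fp_\infty$ have
the same active parties, and so do $\fp_{p_i,p_j}$ and $\fp_{p_i}$ for $i<j$.
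\end{itemize}
Almost all elements of $Q$ meet both conditions. Among the chosen parties, only
$p_i$ is active at $\fp_{p_i}$, and only $p_i$ and $p_j$ are active at
$\fp_{p_i,p_j}$. Choose $w_{ij}\in wV_{p_i}^+V_{p_j}^+$ outside
$\fp_{p_i,p_j}$. It lies in $\fp_{p_k,p_l}$ for every other pair $k<l$, so the
$w_{ij}$ are linearly independent. Therefore $\binom m2\le g(m+|S|)+1$ for all
$m$, which is false.

\emph{Step 3.} Consider systems made of ideals $\fp_1,\ldots,\fp_c\in\cP$, a
finite set $S_0$, elements $w_1,\ldots,w_c\in V_{S_0}$, and an infinite set $P$
of parties outside $S_0$, such that
\[
w_i\in(\fp_1\cap\cdots\cap\fp_{i-1})\setminus\fp_i,\qquad
\text{each $p\in P$ is active at each $\fp_i$.}
\]
There is such a system with $c=0$. For finite $S\subset P$, the space
$\sum_iw_iV_S$ has dimension at least $c(|S|+1)$. This follows from
\eqref{eq:CD} by reducing modulo $\fp_1,\fp_2,\ldots$ in turn. The space lies in
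$V_{S_0\cup S}$, so letting $|S|$ grow gives $c\le g$.

Fix a system with $c$ maximal. Let $S\subset P$ be finite, and let $w\in V_S$
lie in all $\fp_i$. If some $\fp\in\cP$ with $w\notin\fp$ had infinitely many
active parties in $P\setminus S$, then adding $\fp$ and $w$ would give a larger
system. So Step 2 shows that $\pi(w)\in\fm^{n-2}$. In particular $c\ge1$, since
otherwise we could take $w=1$. Let $L$ be the product of the fraction fields of
the rings $\F^X/\fp_i$. Keep the parties in $P$, and replace each $V_p$ by its
image in $L$. We have shown that $\pi$ modulo $\fm^{n-2}$ is well defined on the
images of the $V_S$. Properties (i)--(iii) follow.
\end{proof}

Call $y\in V_p$ \emph{admissible} if it is nonconstant in each factor of $L$.
A generic element of $V_p$ is admissible. For such $y$ we have
$\F(y)\subseteq L$.

\begin{lemma}\label{le:finite}
After passing to an infinite set of parties, there is a function algebra
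$K\subseteq L$ containing all $V_p$ with the following properties. Each
admissible $y\in V_p$ is nonconstant in each factor of $K$, and
$\dim_{\F(y)}K\le g$. Moreover, $\F(y)V_{[p-1]}=K$ for all admissible $y\in V_p$
if $p$ is large.
\end{lemma}

\begin{proof}
We first arrange that
\begin{equation}\label{eq:rho}
\rho_y(V_S)\le\gamma\quad\text{for all admissible $y\in V_p$ and all finite
$S\not\ni p$.}
\end{equation}
Take a set of $\gamma+1$ parties in increasing order. Mark a member $p$ if
\eqref{eq:rho} fails for some admissible $y\in V_p$ when $S$ consists of the
other $\gamma$ members. By Ramsey's theorem we may assume that the marked
positions are the same for all such sets. Suppose some position is marked. For
any $m$ we can then find $S$ of size $\gamma$ and $m$ further parties, each of
which has an admissible element $y$ with $\rho_y(V_S)\ge\gamma+1$. Multiply
$V_S$ by the spaces of these $m$ parties one at a time. By Lemma
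\ref{le:growth} the dimension grows by at least $\gamma+1$ each time. So
$m(\gamma+1)\le g(m+\gamma)+1$, which is false for large $m$. Thus
\eqref{eq:rho} holds for $|S|\le\gamma$.

For general $S$, start with $S'=\emptyset$. Keep adding to $S'$ a member of $S$
that increases $\rho_y(V_{S'})$. This process stops before $|S'|=\gamma$. At
that point $\F(y)V_{S'}$ is stable under $V_{p'}$ for all $p'\in S\setminus S'$,
so it equals $\F(y)V_S$. This proves \eqref{eq:rho}.

Fix an admissible $y\in V_p$, and choose $S\not\ni p$ with $\rho_y(V_S)$ maximal.
Then $\F(y)V_S$ contains $1$ and is stable under $V_{p'}$ for all
$p'\notin S\cup\{p\}$. Hence
\begin{equation}\label{eq:tail}
\dim_{\F(y)}\F(y)[V_{p'}:p'\ge k]\le\gamma\quad\text{for all large $k$.}
\end{equation}
The algebra in \eqref{eq:tail} is reduced, so it is a function algebra. Apply
this to one $y$, and discard finitely many parties. Then all $V_p$ lie in a
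function algebra $K^*\subseteq L$. An admissible element is nonconstant in each
factor of any function algebra in $L$ that contains it, because nonzero
polynomials in it are not zero divisors.

For a nonempty set $Q$ of parties put $K(Q)=\F(y)[V_p:p\in Q]$, where $y$ is an
admissible element of a party in $Q$. This subalgebra of $K^*$ is finite
dimensional over $\F(y)$. So it contains the inverse of each of its elements
that is invertible in $L$. It follows that $K(Q)$ is a function algebra that
does not depend on $y$.

The algebras $K^{(k)}=K(\{k,k+1,\ldots\})$ decrease with $k$. If
$K^{(p)}\ne K^{(p+1)}$, then $V_p\not\subseteq K^{(p+1)}$. Suppose this happens
for $p_1<\cdots<p_\gamma$, and take an admissible element $y$ of a later party.
Then the chain
\[
\F(y)\subset\F(y)V_{p_\gamma}\subset\F(y)V_{p_{\gamma-1}}V_{p_\gamma}
\subset\cdots\subset\F(y)V_{p_1}\cdots V_{p_\gamma}
\]
is strictly increasing, contrary to \eqref{eq:rho}. After discarding finitely
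many more parties, all $K^{(k)}$ are therefore the same algebra $K$. For each
admissible $y$, the algebra in \eqref{eq:tail} is closed under inverses as
above, so it contains $K$. Hence $\dim_{\F(y)}K\le g$.

Finally, for each $k$ there is $k'$ with $K(\{k,\ldots,k'\})=K$, by finite
dimensionality. Choose $\gamma$ consecutive intervals of this kind. Let $p$ lie
beyond them, and let $y\in V_p$ be admissible. By \eqref{eq:rho}, the space
$\F(y)V_{[j]}$ stays the same while $j$ crosses one of these intervals. It is
then a $K$-module containing $1$. So $\F(y)V_{[p-1]}=K$.
\end{proof}

\begin{proposition}\label{pp:curve}
If $g>\sigma_n$, then over some algebraically closed field of characteristic
zero there is a curve through $A'$ of degree at most $g$.
\end{proposition}

\begin{proof}
Use Lemmas \ref{le:fields} and \ref{le:finite}. Let $\Delta_p$ be the pole
divisor of $V_p$ in $K$. Choose an admissible $y_p\in V_p$ with this pole
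divisor. Then $d_p=\deg\Delta_p=\dim_{\F(y_p)}K\le g$. For large $p$, Lemma
\ref{le:growth} gives
\[
\dim V_{[p]}\ge\dim(V_{[p-1]}+y_pV_{[p-1]})\ge\dim V_{[p-1]}+d_p.
\]
On the other hand, \eqref{eq:RR} gives
$\dim V_{[p]}\le d_1+\cdots+d_p+O(1)$. So both inequalities are equalities for
all large $p$. Fix such a $p$, and write $E=V_{[p-1]}$, $V=V_p$, $y=y_p$,
$d=d_p$. Then
\begin{equation}\label{eq:pencil}
EV=E+yE,\qquad \dim(E+yE)=\dim E+d,\qquad \rho_y(E)=d.
\end{equation}

Let $E_k=E+yE+\cdots+y^kE$ and $E^\circ=\{e\in E:ye\in E\}$. The space
$E/E^\circ$ has dimension $d$. For $k\ge1$, multiplication by $y^k$ maps it onto
$E_k/E_{k-1}$, which has dimension at least $d$ by Lemma \ref{le:growth}. So
this map is bijective. Hence $\dim E_k=\dim E+kd$, and
\begin{equation}\label{eq:shift}
e\in E,\quad y^ke\in E_{k-1}\quad\Longrightarrow\quad ye\in E.
\end{equation}

We claim that $\sum_{i=0}^ky^ie_i=0$ with $e_i\in E$ implies
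$\sum_{i=0}^k\pi(y)^i\pi(e_i)=0$. This is clear for $k=0$. For $k\ge1$,
\eqref{eq:shift} gives $ye_k\in E$, and $\pi(ye_k)=\pi(y)\pi(e_k)$ by Lemma
\ref{le:fields}(i). So we may drop $e_k$, replace $e_{k-1}$ by $e_{k-1}+ye_k$,
and use induction.

By the claim, $\tilde\pi(\sum y^ie_i)=\sum\pi(y)^i\pi(e_i)$ defines a linear map
on $M=\bigcup_kE_k$. It agrees with $\pi$ on $E+yE=EV$. By \eqref{eq:pencil} we
have $VM\subseteq M$, and
\[
\tilde\pi(vy^ie)=\pi(y)^i\pi(ve)=\pi(v)\tilde\pi(y^ie),\qquad v\in V,\ e\in E.
\]
As $1\in M$, the algebra $R=\F[V]$ lies in $M$, and $\tilde\pi$ is a
homomorphism on $R$. The algebra $R\subseteq K$ is reduced, and
$\tilde\pi(V)=A'$. Finally $V^k\subseteq EV^k=E_k$, so $\dim V^k\le\dim E+gk$.
\end{proof}

\section{The degree of a curve through $A'$}
\label{sec:deg}

A curve through $A'$ is very singular, so its coordinate ring has large
codimension in its normalization. If the curve has small degree and spans a
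large space, this codimension is small. We compare the two estimates. The
second one fails for components that span a small space, and we first set these
components aside.

\begin{proposition}\label{pp:deg}
Suppose there is a curve through $A'$ of degree at most $g$. Then
$g\ge\kappa(\beta(n,\kappa^2)-1)$ for every positive integer $\kappa$.
\end{proposition}

\begin{proof}
Let $(R,V,\pi)$ be the curve. Let $\varepsilon:R\to\F$ be $\pi$ followed by
reduction modulo $\fm$. We call $\varepsilon$ the origin.

\emph{Step 1. Reductions.}
Let $J$ be the intersection of the minimal primes of $R$ that lie in
$\ker\varepsilon$. There is $s$ with $\varepsilon(s)\ne0$ in all other minimal
primes. Then $sJ=0$ and $\pi(s)$ is a unit, so $\pi(J)=0$. Replacing $R$ by
$R/J$, we may assume that every component passes through the origin. The growth
condition gives Krull dimension at most one. No component is a point, since
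otherwise $R=\F$, whereas $A'\ne\F$. So the total ring of fractions $K$ of $R$
is a function algebra, and $V$ is nonconstant in each factor.

Let $\Delta$ be the pole divisor of $V$. Choose $y\in V$ with pole divisor
$\Delta$ and $\varepsilon(y)=0$. Put $d=\deg\Delta=\dim_{\F(y)}K$. We have
$K=\F(y)[V]$, so $\rho_y(V^k)=d$ for large $k$. Lemma \ref{le:growth} then gives
$d\le g$.

\emph{Step 2. Splitting the curve.}
Let $\Omega$ be an algebraic closure of $\F(y)$. Let $\Gamma$ be the set of the
$d$ homomorphisms $K\to\Omega$ over $\F(y)$. Restrict them to $V$, and regard
them as vectors in the $\Omega$-space $\operatorname{Hom}_\F(V,\Omega)$. No two
are proportional, since $V$ generates $K$ over $\F(y)$ and contains $1$. The
subsets of $\Gamma$ that are stable under the Galois group of $\Omega/\F(y)$
correspond to products $K_*$ of factors of $K$. For such a subset $\Gamma_*$ we
have $K_*\otimes_{\F(y)}\Omega=\Omega^{\Gamma_*}$. So $\rank\Gamma_*$ is the
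value of $\rho_y$ on the image of $V$ in $K_*$.

The function $\varphi(\Gamma_1)=|\Gamma_1|-\kappa\rank\Gamma_1$ on subsets of
$\Gamma$ is supermodular and Galois invariant. So it has a unique largest
maximizer $\Gamma''$, which is Galois stable. Put
$\Gamma'=\Gamma\setminus\Gamma''$. Let $K=K'\times K''$ and $d=d'+d''$ be the
corresponding decompositions. Either part may be empty. From
$\varphi(\Gamma'')\ge0$ and $\varphi(\Gamma''\cup\Gamma_1)\le\varphi(\Gamma'')$
we get
\begin{equation}\label{eq:split}
\rank\Gamma''\le d''/\kappa,\qquad
|\Gamma_1|\le\kappa\rank\Gamma_1\quad\text{for all }\Gamma_1\subseteq\Gamma'.
\end{equation}

Let $H$ be the kernel of $V\to K''$. We claim that
\begin{equation}\label{eq:codim}
\dim V/H\le d''/\kappa+1.
\end{equation}
We may assume $K''\ne0$. Write the image of $V$ in $K''$ as $\F y\oplus V_0$
with $1\in V_0$. By \eqref{eq:split} it suffices to show that a basis of $V_0$
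is independent over $\F(y)$. If not, there is a relation
$\sum_{i=0}^ky^iv_i=0$ with $v_i\in V_0$, $k\ge1$ and $v_k\ne0$. Since $y$ has
the full pole divisor of $V$, this relation shows that $v_k$ has no poles. So
$v_k$ is constant on each component. All components pass through the origin, so
these constants are equal, say to $a\ne0$. The relation now has leading term
$y^{k-1}(ay+v_{k-1})$. If $k=1$, then $ay+v_{k-1}=0$. If $k\ge2$, the same
argument shows that $ay+v_{k-1}$ is constant. In both cases $y\in V_0$, a
contradiction. This proves \eqref{eq:codim}.

Let $V'$ and $R'$ be the images of $V$ and $R$ in $K'$, and let $\Delta'$ be the
part of $\Delta$ in $K'$. Put
\[
\bar R=\bigcup_k\mathcal L(k\Delta'),\qquad \delta=\dim\bar R/R'.
\]
Thus $\bar R$ consists of the elements of $K'$ with no poles outside the support
of $\Delta'$.

\emph{Step 3. We have $\delta\le\kappa d'$.}
By \eqref{eq:split} and Edmonds' theorem, $\Gamma'$ is a disjoint union of
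independent sets $I_1,\ldots,I_\kappa$. Order them by decreasing size, so that
$G_i=I_1\cup\cdots\cup I_i$ has at least $id'/\kappa$ elements.

Let $\tau\in I_a$ with $a\le i$. There is a linear form that vanishes on
$I_a\setminus\{\tau\}$ and not at $\tau$. For $b\ne a$ there is a product of at
most two linear forms that vanishes on $I_b$ and not at $\tau$. Indeed, one form
suffices if $\tau$ is not in the span of $I_b$. Otherwise choose $\tau'\in I_b$
with a nonzero coefficient in the expansion of $\tau$. Then $\tau$ lies neither
in the span of $I_b\setminus\{\tau'\}$ nor in the span of $\tau'$. Thus a
product of at most $2i-1$ linear forms vanishes on $G_i\setminus\{\tau\}$ and not
at $\tau$.

These forms are elements of $V\otimes\Omega$. So $h(j)=\rho_y((V')^j)$ is at
least $id'/\kappa$ for $j\ge2i-1$ and $i\le\kappa$. Consequently
\[
\sum_{j\ge0}(d'-h(j))\le d'+2\sum_{i=1}^\kappa\Big(1-\frac i\kappa\Big)d'
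=\kappa d'.
\]
Lemma \ref{le:growth} now gives
\[
\dim(V')^k\ge\sum_{j=0}^kh(j)\ge(k+1)d'-\kappa d'.
\]
The algebra $K'$ has at most $d'$ factors, so \eqref{eq:RR} gives
$\dim\mathcal L(k\Delta')\le(k+1)d'$. Hence $(V')^k$ has codimension at most
$\kappa d'$ in $\mathcal L(k\Delta')$ for every $k$. This proves
$\delta\le\kappa d'$.

\emph{Step 4. For each positive integer $t$ we have
$\delta\ge t(\beta(n,t)-d''/\kappa-1)$.}
Let $B$ be the quotient of $A'$ by the annihilator of $\pi(H)$. If $b\in R$
vanishes in $K'$, then $bH=0$, and so $\pi(b)\pi(H)=0$. Therefore $\pi$ induces
a homomorphism $\pi':R'\to B$. Let $\mu$ be the dimension of the image of
$\fm^{2t}$ in $B$.

Consider the pairing $(a,b)\mapsto\lambda(\ell^3ab)$ on $\fm^{2t}\times A$. It
has rank $\dim\ell^3\fm^{2t}$, and it depends only on the classes of $a$ and $b$
in $A'$. Restrict $b$ to $\pi(H)$. This lowers the rank by at most $\dim V/H$.
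The restricted pairing depends only on the class of $a$ in $B$, so its rank is
at most $\mu$. By \eqref{eq:beta} and \eqref{eq:codim},
\[
\mu\ge\beta(n,t)-d''/\kappa-1.
\]
It remains to prove $\delta\ge t\mu$. We may assume $\mu>0$.

Choose $z_i\in V$ with $\pi(z_i)=x_i$, and put $z_I=\prod_{i\in I}z_i$. Choose a
family $\mathcal I$ of $\mu$ sets $I$ with $|I|\ge2t$ whose monomials $x_I$ are
independent in $B$. Each place of $K'$ outside the support of $\Delta'$ defines
an evaluation homomorphism $R\to\F$. Say that the place lies over the origin if
this homomorphism is $\varepsilon$. There are finitely many such places, as they
are zeros of $y$.

Let $q$ be a generic linear combination of $z_1^2,\ldots,z_n^2,y^{n+1}$. Then
$\pi(q)=0$, and $q$ is nonzero in each factor of $K'$. At each place over the
origin, the valuation $\nu$ satisfies $0<\nu(q)\le2\nu(z_i)$ for all $i$. So
$z_I/q^j$ has no pole over the origin if $I\in\mathcal I$ and $j\le t$. For each
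other zero of $q$ outside the support of $\Delta'$, choose an element of $V$ that
vanishes there and not at the origin. Let $s$ be a high power of the product of
these elements. Then $\pi'(s)$ is a unit, and
\begin{equation}\label{eq:elements}
sz_I/q^j\in\bar R,\qquad I\in\mathcal I,\quad 1\le j\le t.
\end{equation}

Suppose that $\sum_{j=1}^ksw_j/q^j\in R'$, where $1\le k\le t$ and each $w_j$ is
a linear combination of the $z_I$, $I\in\mathcal I$. Multiplying by $q^k$ gives
$sw_k\in qR'$. So $\pi'(w_k)=0$, and all coefficients of $w_k$ vanish by the
choice of $\mathcal I$. By descending induction on $k$, the $t\mu$ elements
\eqref{eq:elements} are independent modulo $R'$. This proves $\delta\ge t\mu$.

Now take $t=\kappa^2$. Steps 3 and 4 give
\[
\kappa d'\ge\kappa^2(\beta(n,\kappa^2)-1)-\kappa d''.
\]
Hence $g\ge d'+d''\ge\kappa(\beta(n,\kappa^2)-1)$.
\end{proof}

\section{The rank of $\otimes_K^n\cW_N$}
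\label{sec:main}

\begin{theorem}\label{thm:main}
For all integers $n\ge4$ and $\kappa\ge1$,
\begin{equation}\label{eq:main}
\liminf_{N\to\infty}\frac{\rank\otimes_K^n\cW_N}{N}\ \ge\
\kappa\left(\sum_{i=2\kappa^2}^n\binom ni-3\binom n{\lfloor n/2\rfloor}-1\right).
\end{equation}
In particular, \eqref{eq:intro} holds.
\end{theorem}

\begin{proof}
By Propositions \ref{pp:curve} and \ref{pp:deg}, every $g>\sigma_n$ is at least
the right side of \eqref{eq:main}. This proves \eqref{eq:main}. For large $n$,
let $\kappa$ be the largest integer with $2\kappa^2\le n/2-\sqrt{n\log n}$. Then
$\kappa=\sqrt n/2-O(\sqrt{\log n})$. Hoeffding's inequality gives
$\sum_{i<2\kappa^2}\binom ni\le2^n/n^2$. Since
$\binom n{\lfloor n/2\rfloor}=O(2^n/\sqrt n)$, the right side of \eqref{eq:main}
is $\kappa2^n-O(2^n)$.
\end{proof}

For $\kappa=2$ the right side of \eqref{eq:main} is $2(2^n-e_n)$, where
\[
e_n=\sum_{i=0}^7\binom ni+3\binom n{\lfloor n/2\rfloor}+1.
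\]
The ratio $e_n/2^n$ is nonincreasing in $n$, and
$e_{25}=726206+15600900+1<2^{24}$. So $\sigma_n>2^n$ for all $n\ge25$.

Combining Theorem \ref{thm:main} with \eqref{eq:merge} and \eqref{eq:upper}, we
obtain the following estimate.

\begin{corollary}\label{cr:both}
Let $0<\eta<1$. For all large $n$ there is $N_0$ such that for $N\ge N_0$,
\[
(1-\eta)\sqrt n\,2^{n-1}N\le\rank\otimes_K^n\cW_N\le\rank\otimes^n\cW_N
\le n2^{n-1}N.
\]
\end{corollary}

Thus, for many parties, merging the $n$ copies lowers the rank by a factor of at
most $(1+o(1))\sqrt n$. The bounds of \cite{ccdjw,zui} allowed a factor of about
$n/2$.

We note that Proposition \ref{pp:curve} has a converse with $A$ in place of
$A'$, which is the idea behind the constructions in \cite{cc,bbcg,ccs}. Let
$(R,V,\pi)$ be as in Definition \ref{df:curve}, over $\C$, but with $\pi:R\to A$
and $\pi(V)=A$. Since $R$ is reduced, the form $\lambda\circ\pi$ on $V^N$ is a
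linear combination of $\dim V^N$ point evaluations. Composing with a linear
lifting $A\to V$ gives $r_N\le\dim V^N\le gN+O(1)$. So $\sigma_n$ lies between
the least degrees of curves through $A'$ and through $A$.

\section{Open problems}
\label{sec:open}

A factor of about $\sqrt n$ remains between the two ends of Corollary
\ref{cr:both}. The problems below concern this gap and the range of $N$.

\begin{opprob}\
\begin{enumerate}
\item Is $\sigma_n$ of order $n2^n$? By Proposition \ref{pp:curve} it would
suffice to show that every curve through $A'$ has degree at least a constant
times $n2^n$.
\item How large must $N_0$ be in Corollary \ref{cr:both}? Can it be taken
polynomial in $n$?
\item Does the limit of $r_N/N$ exist? Is it the least degree of a curve
through $A$?
\item Is $2^{-n}\rank\otimes_K^n\cW_3$ unbounded as $n\to\infty$?
\end{enumerate}
\end{opprob}

\end{document}
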